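\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathcal P}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\T{\mathcal T}
\def\CM{\mathcal C}
\def\LL{\mathbf L}
\def\p{\partial}
\def\vt{\vartheta}
\def\wx{\widehat X}
\def\wy{\widehat Y}

\begin{document}

\title{Rational solutions of the KP hierarchy for the cyclic quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalykh and Silantyev generalised the KP hierarchy to the cyclic quiver on $m$ vertices and constructed rational solutions from points of quiver varieties. We prove that their map is injective on simple representations and determine its image, for all parameters, dimension vectors and numbers of components. For regular parameters it follows that the Calogero--Moser spaces of the groups $\Z_m\wr S_n$, $n\ge0$, parametrise exactly the rational solutions of the spherical hierarchy that have no fixed poles. Their spin versions do the same for the full hierarchy. We also characterise all rational solutions vanishing at infinity, and show that for every $m\ge2$ some of them lie outside the quiver construction.
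\end{abstract}

\maketitle

\section{Introduction}

The study of rational solutions of the KdV and KP equations through the motion of their poles began in \cite{AMM,Kr}, and was extended to the whole KP hierarchy in \cite{Sh}. It took its final form in the work of Wilson \cite{W}, where the correspondence has two halves. Every point of a Calogero--Moser space gives a rational solution that vanishes at infinity. Conversely, every such solution comes from exactly one point. For the multicomponent version see \cite{BN}.

Chalykh and Silantyev \cite{CS} replaced $d/dx$ by the Dunkl operator of $\Z_m$. Their main theorem is the first half of the correspondence for the resulting hierarchy: points of the quiver varieties of the cyclic quiver give rational solutions. Later work has dealt with the Hamiltonian systems on these varieties, their behaviour under reflection functors \cite{Si} and their superintegrability \cite{FG}. For regular parameters, Baranovsky, Ginzburg and Kuznetsov \cite{BGK} had earlier identified the same varieties with part of an equivariant adelic Grassmannian, without reference to a hierarchy. As far as we know, for $m\ge2$ it has not been determined which rational solutions the construction produces. The present paper settles this.

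We first show that a Lax operator $L$ generates a rational solution if and only if there is a polynomial $c\neq0$ such that all $c(L)L^n$ are differential operators (Theorem~\ref{finite}). The joint eigenfunctions of these operators then satisfy an ordinary differential equation of order $m$, whose equivalence class does not depend on time. Our main result, Theorem~\ref{main}, says that a rational solution comes from a quiver variety exactly when this equation behaves like the generalised Bessel equation at each \emph{fixed} pole of the solution. The point of the quiver variety is then unique. Nothing is assumed about the moving poles, the parameters or the dimension vector. The theorem covers the full, spherical and multicomponent hierarchies of \cite{CS}, and in the spherical case it allows any framing.

For one component and regular parameters we deduce a bijection
\[
\bigsqcup_{n\ge0}\CM_{n\delta,\lambda}\ \longleftrightarrow\
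\{\text{rational solutions without fixed poles}\},
\]
where $\CM_{n\delta,\lambda}$ is the Calogero--Moser space of $\Z_m\wr S_n$ or its spin version (Theorem~\ref{wilson}). For $m=1$ fixed poles never occur, and this is Wilson's correspondence. For $m\ge 2$ the condition at the fixed poles cannot be dropped: we give explicit rational solutions, with $m^2$ moving poles, that are not quiver solutions for any value of the parameters.

Several ideas are borrowed. The relation between finite-dimensional KP orbits and commuting differential operators, and the solution of the flows by factorisation, go back to Mulase \cite{M1,M2}. Our reconstruction of matrices from a dressing operator follows the approach of Berest--Chalykh \cite{BC} and Eshmatov \cite{E} to ideals. Darboux transformations of Bessel operators were studied in \cite{BHY}, and their link with the cyclic quiver was pointed out in \cite{CS}. The step from local conditions to the Bessel equation is a form of the rigidity of hypergeometric equations \cite[Chapter~3]{Ka}. We prove the version that we need.

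The paper is arranged as follows. Section~\ref{s2} sets up the hierarchy. Section~\ref{s3} recalls the quiver solutions and characterises their dressing operators. Section~\ref{s4} treats arbitrary rational solutions, and Section~\ref{s5} contains the main theorem. Solutions without fixed poles are classified in Section~\ref{s6}. The last section gives the counterexamples.

\section{The generalised KP hierarchy}\label{s2}

\subsection{Pseudo-differential operators}
Let $\mu=e^{2\pi\mathrm i/m}$, and let $\Gamma=\Z_m$ be generated by $s$, with $sx=\mu^{-1}xs$ and $s\p=\mu\p s$. The idempotents $\epsilon_i=\frac1m\sum_r\mu^{-ir}s^r$, $i\in\Z/m\Z$, satisfy $\epsilon_ix=x\epsilon_{i+1}$ and $\epsilon_i\p=\p\epsilon_{i-1}$. The elements
\[
u=x^m,\qquad \vt=x\p
\]
commute with $\Gamma$. Given $k\in\C^m$ with $\sum k_i=0$, put
\[
y=\p-\frac1x\sum_imk_i\epsilon_i,\qquad \lambda_i=m(k_{i-1}-k_i)-1,\qquad
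\omega_i=e^{2\pi\mathrm i(k_i+i/m)} .
\]
Then $xy-yx=\sum\lambda_i\epsilon_i$, and $y^m-\p^m$ has order at most $m-2$. The general Dunkl operator of \cite{CS} reduces to this one by rescaling and conjugating by a power of $x$. As in \cite{CS}, $k$ is called \emph{regular} if the $\omega_i$ are distinct. We assume this only in Section~\ref{s6}.

Fix $d\ge1$ and let $I_1,\dots,I_d$ be the diagonal matrix units. We treat the full and the spherical case together, using the following notation:
\begin{align*}
&\text{(F)} &&\nu=1, &&E_\beta=I_\beta, &&\ell_\beta=0;\\
&\text{(S)} &&\nu=m, &&E_\beta=I_\beta\epsilon_{\ell_\beta}, &&\ell_\beta\in\Z/m\Z\ \text{ arbitrary}.
\end{align*}
With $E=\sum E_\beta$, let
\[
\P=E\,\mathrm{Mat}_d\big(\C(x)((\p^{-1}))*\Gamma\big)E=\D\oplus\P_- .
\]
Here $\D$ consists of the differential operators and $\P_-$ of the operators of negative order. We write $B=B_++B_-$ accordingly, and denote the unit $E$ by $1$. The ring $\D$ contains $u$, $\vt$, $\p^\nu$ and $\eta:=y^\nu$.

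An element of $\P$ is a series $B=\sum_{j,\gamma}b_{j\gamma}(x)\p^j\gamma$, with $\gamma\in\Gamma$. We call the collection $b_j=(b_{j\gamma})$ its coefficient at $\p^j$. Suppose that $m$ divides $n>0$, and that $A_1,A_2$ differ from $\p^n$ by operators of order at most $n-2$. If $B$ has order $j$, then
\begin{equation}\label{top}
A_1B-BA_2\ \text{ has order $\le n+j-1$, with coefficient $nb_j'$ at $\p^{n+j-1}$.}
\end{equation}

The \emph{degree} $\deg B$ is the supremum of the degrees in $x$ of the entries of all $b_{j\gamma}$. Thus $\deg B<0$ means that all coefficients vanish at $x=\infty$. If $\deg B=n$ is finite, the \emph{leading term} of $B$ is obtained by keeping the terms with $x^n$ in the expansion at infinity and replacing $\p$ by a variable $p$ commuting with $x$. Leading terms multiply whenever their product is non-zero.

We say that $B$ is \emph{regular at} $x_0\in\C$ if the coefficients of its expansion in powers of $y$ have no poles on $\Gamma x_0$. If a function $f$ has no poles there, then neither has $[y,f]=f'-x^{-1}[\sum mk_i\epsilon_i,f]$, even for $x_0=0$. So the coefficients may be written on either side of the powers of $y$. For the same reason the regular operators form a ring, which contains the inverse of each of its elements of the form $\eta^n+(\text{lower order})$.

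All of this applies equally when the field of constants $\C$ is enlarged.

\subsection{Lax operators and rational solutions}
A \emph{Lax operator} is a commuting family $\LL=(L,R_1,\dots,R_d)$ in $\P$ with the following properties:
\begin{enumerate}
\item the $R_\beta$ are orthogonal idempotents with sum $1$, and $R_\beta-E_\beta\in\P_-$;
\item $L-\p^\nu$ has order $<\nu$, and $\Lambda:=L^{m/\nu}$ differs from $\p^m$ by an operator of order $\le m-2$;
\item $L-\p^\nu$ and $R_\beta-E_\beta$ have negative degree.
\end{enumerate}
Condition (2) is the normalisation of \cite{CS}, and (3) is the usual vanishing at infinity. None of the conditions involves $k$. The \emph{vacuum} is $\LL^0=(\eta,E_1,\dots,E_d)$. For $h=(h_\beta)\in\C(z)^d$ we put $h(\LL)=\sum h_\beta(L)R_\beta$.

The hierarchy consists of the commuting flows
\begin{equation}\label{kp}
\p_{n\beta}\LL=\big[(L^nR_\beta)_+,\LL\big]=\big[\LL,(L^nR_\beta)_-\big],
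\qquad \p_{n\beta}=\p/\p t_{n\beta},\quad n\ge0 .
\end{equation}
Case (F) is the hierarchy of \cite{CS} with $d$ components. Case (S) with all $\ell_\beta=\ell$ is the $\epsilon_\ell$-component of its spherical sub-hierarchy, and our $t_{n\beta}$ is called $t_{mn,\beta}$ there.

The second form of \eqref{kp} shows that the flows preserve (1)--(3). So each Lax operator is the initial value of a unique solution $\LL(t)$ with coefficients in $\C(x)[[t]]$. We call this solution \emph{rational} if each entry $g$ of each of its coefficients satisfies $g_1g=g_2$ for some $g_1,g_2\in\C[[t]][x]$ with $g_1\ne0$. We do not assume convergence, or any bound on $\deg g_1$ as $g$ varies.

A rational solution is a Lax operator over the fraction field $K$ of $\C[[t]]$. A complex number $x_0$ is a \emph{fixed pole} of the solution if this Lax operator is not regular at $x_0$.

\begin{lemma}\label{dress}
Let $\LL$ be a Lax operator, and let $0\ne M\in\P$ satisfy $\Lambda M=My^m$.
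\begin{enumerate}
\item The coefficient of $M$ at the highest power of $\p$ is constant.
\item If $\deg M$ is finite, then $\deg M=0$.
\item If $M\in1+\P_-$ and $\LL$ is regular at $x_0$, then $M$ is regular at $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{top}. For (2), write
\[
[\p^m,M]=M(y^m-\p^m)-(\Lambda-\p^m)M .
\]
Let $x^nM_0$ be the leading term of $M$, where $M_0$ has order $j$ in $p$. The part of degree $n-1$ on the left is $mnx^{n-1}p^{m-1}M_0$. On the right it has order at most $m+j-2$ in $p$. Hence $n=0$.

For (3), expand $M$ in powers of $y$. Suppose that the sum $M_1$ of its terms of order $>-j$ is regular. Then $\Lambda(M-M_1)-(M-M_1)y^m=M_1y^m-\Lambda M_1$ is regular. By \eqref{top}, the coefficient of $M$ at $y^{-j}$ has a regular derivative, so it is regular. Now use induction on $j$.
\end{proof}

\section{Calogero--Moser spaces and dressing operators}\label{s3}

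\subsection{Quiver solutions}
Let $W_i\subset\C^d$ be spanned by the basis vectors whose index $\beta$ satisfies $E_\beta\epsilon_i\neq0$. In case (F) every $W_i$ is $\C^d$. In case (S) the dimensions of the $W_i$ can be prescribed at will.

A \emph{quiver datum} consists of a space $V=\bigoplus_{i\in\Z/m\Z}V_i$, with projections $e_i$, and maps
\[
X\colon V_i\to V_{i+1},\qquad Y\colon V_{i}\to V_{i-1},\qquad v_i\colon W_i\to V_i,\qquad w_i\colon V_i\to W_i
\]
satisfying
\begin{equation}\label{mom}
YX-XY=\sum_i(\lambda_ie_i+v_iw_i).
\end{equation}
The maps $v_i,w_i$ are extended by zero to $\C^d$ and $V$. For the moment $V$ may be infinite-dimensional. The datum is \emph{simple} if the images of the $v_i$ generate $V$ under $X,Y$, and no non-zero graded subspace stable under $X,Y$ is killed by all the $w_i$.

Let $\CM_{\alpha,\lambda}$ be the set of isomorphism classes of simple data with finite dimension vector $\alpha=(\dim V_i)$. For regular $k$ every finite-dimensional datum is simple, and $\CM_{\alpha,\lambda}$ is the smooth Calogero--Moser space of \cite[Section~3]{CS}. For other $k$, non-simple data give no further solutions \cite[Remark~4.7]{CS}.

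Put $\wx=X-x$, $\wy=Y-y$, $\mathbf v=\sum v_i\epsilon_i$ and $\mathbf w=\sum\epsilon_iw_i$. The \emph{dressing operator} of a datum is
\begin{equation}\label{M}
M=1-\mathbf w\wx^{-1}\wy^{-1}\mathbf v
=1-\sum_{a,b\ge0}\sum_j\big(w_{j+a-b}X^aY^bv_j\big)\,x^{-a-1}y^{-b-1}\epsilon_j .
\end{equation}
If $\dim V<\infty$, then $M\in1+\P_-$ and $M\LL^0M^{-1}$ is a Lax operator. In general \eqref{M} is a formal series in $x^{-1}$ and $y^{-1}$. Such series can be multiplied, since reordering lowers both exponents.

\begin{theorem}[{\cite[Theorems 4.4, 6.5 and their proofs]{CS}}]\label{cs}
On finite-dimensional data the equations $\p_{n\beta}Y=0$ and
\begin{equation}\label{flow}
\begin{gathered}
\p_{n\beta}X=-\sum_i\sum_{a+b=\nu n-1}Y^av_iI_\beta w_{i-\nu n}Y^b,\\
\p_{n\beta}v_i=-Y^{\nu n}v_{i+\nu n}I_\beta,\qquad \p_{n\beta}w_i=I_\beta w_{i-\nu n}Y^{\nu n}
\end{gathered}
\end{equation}
define commuting flows. Along them $\LL=M\LL^0M^{-1}$ solves \eqref{kp}, and $\p_{n\beta}M=-(L^nR_\beta)_-M$.
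\end{theorem}

The computation in \cite{CS} does not use regularity of $k$. Case (S) follows from case (F) by setting to zero the columns of $v_i$ and the rows of $w_i$ outside $W_i$, which the flows of order divisible by $m$ respect. We call the resulting solutions \emph{quiver solutions}.

The solutions of \eqref{flow} are entire in any finite set of times. A graded subspace that is stable under $X,Y$ and contains the images of the $v_i$, or is killed by the $w_i$, keeps this property under the flows. So the flows preserve simplicity.

\subsection{Recovering the quiver data}

\begin{lemma}\label{order}
For any datum, $M^{-1}=1+\mathbf w\wy^{-1}\wx^{-1}\mathbf v$. For a simple datum, $V$ is spanned by the images of the maps $X^aY^bv_j$. Moreover, a vector killed by all $w_iX^aY^b$, or by all $w_iY^bX^a$, is then zero.
\end{lemma}

\begin{proof}
The formula is \cite[Lemma~4.1]{CS}, and the following argument shows that the dimension plays no role. The idempotent $\mathbf e=\sum e_i\epsilon_i$ commutes with $\Delta=\wy\wx$ and $\Delta'=\wx\wy$, and $\mathbf{we}=\mathbf w$. By \eqref{mom}, $\mathbf e(\Delta-\Delta')=\mathbf{vw}$. Therefore $(1+\mathbf w\Delta'^{-1}\mathbf v)(1-\mathbf w\Delta^{-1}\mathbf v)=1$.

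Let $g$ be a word in $X,Y$. By \eqref{mom}, interchanging two adjacent letters changes $gv_j$ by terms $g'v_iC$, where $g'$ is shorter and $C$ is a constant matrix. The same holds for $w_ig$. By induction on the length, the words may be taken in either normal order. The remaining claims now follow from simplicity.
\end{proof}

\begin{prop}\label{real}
Let $M\in1+\P_-$ with $\deg(M-1)<0$. Then $M$ is the dressing operator of a simple datum, unique up to isomorphism. This datum is finite-dimensional if and only if there is a polynomial $r\ne0$ with
\begin{equation}\label{darb}
Mr(\eta)\in\D,\qquad r(\eta)M^{-1}\in\D .
\end{equation}
In that case $M$ is regular at $x_0$ if and only if $x_0$ is not an eigenvalue of $X$.
\end{prop}

\begin{proof}
Expand $M$ at infinity as $1-\sum C_{abj}x^{-a-1}y^{-b-1}\epsilon_j$. Since $M\in\P$, the matrix $C_{abj}$ is a map $W_j\to W_{j+a-b}$. Let $\widetilde V$ be the direct sum of copies of the $W_j$, labelled $X^aY^bW_j$ and placed in degree $j+a-b$. Let $v_j$ be the inclusion of $X^0Y^0W_j$, let $X$ raise $a$ by one, and let $w_{j+a-b}$ act on $X^aY^bW_j$ by $C_{abj}$. On the summands with $a=0$, let $Y$ raise $b$ by one. Relation \eqref{mom} then defines $Y$ on the other summands, by induction on $a$.

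This is a datum with dressing operator $M$. Its quotient by the largest stable graded subspace killed by the $w_i$ is simple and has the same dressing operator. Let $V$ be any simple datum with dressing operator $M$. The obvious map $\widetilde V\to V$ is onto by Lemma~\ref{order}. It is compatible with $X,v_i,w_i$, and hence with $Y$ by induction on $a$. So $V$ is the same quotient.

If $\dim V<\infty$, choose a polynomial $r_0\neq0$ with $r_0(Y^m)=0$. Then \eqref{darb} holds with $r(\eta)=r_0(y^m)$.

Conversely, assume \eqref{darb}. Replacing $r$ by a multiple, we may suppose that $r(\eta)=r_0(y^m)$. The negative part of $Mr_0(y^m)$ is $-\mathbf w\wx^{-1}\wy^{-1}r_0(Y^m)\mathbf v$, and it vanishes. By Lemma~\ref{order}, $r_0(Y^m)v_j=0$ for all $j$. Thus $V$ is a finitely generated $\C[X]$-module.

Next write $r_0(y^m)M^{-1}$ with its coefficients on the right of the powers of $y$, and let $q(u)$ be their common denominator. The right coefficients of $M^{-1}q(u)$ are then polynomials in $x$. The terms with negative powers of $x$ add up to $\mathbf w\wy^{-1}\wx^{-1}q(X^m)\mathbf v$, so this series vanishes. By Lemma~\ref{order}, $q(X^m)v_j=0$.

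Let $V'=\bigcup_n\ker q(X^m)^n$. This graded subspace contains the images of the $v_j$. It is stable under $X$ and, by \eqref{mom}, under $[Y,X]$. If $Q=q(X^m)^n$ kills $\zeta$, then $QY\zeta=[Q,Y]\zeta\in V'$, and so $Y\zeta\in V'$. Hence $V'=V$. Being a finitely generated torsion $\C[X]$-module, $V$ is finite-dimensional.

If $M$ is regular at $x_0$, then so is $M^{-1}$, and we can take $q(x_0^m)\ne0$. As $V'=V$, the number $x_0$ is not an eigenvalue of $X$. The converse is clear from \eqref{M}, since the spectrum of $X$ is $\Gamma$-invariant.
\end{proof}

\section{Rational solutions via commuting differential operators}\label{s4}

\subsection{Operators of finite type}
We say that a Lax operator has \emph{finite type} if there is a polynomial $c\ne0$ such that $c(L)h(\LL)\in\D$ for all $h\in\C[z]^d$.

\begin{lemma}\label{span}
For a rational solution, the $K$-span $\T$ of the operators $B_{n\beta}=(L^nR_\beta)_-$ is finite-dimensional.
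\end{lemma}

\begin{proof}
For $j\ge1$, let $U_j$ be the space of coefficients at $\p^{-j}$ of the elements of $\T$. We first show by induction that $\dim_KU_j<\infty$. Let $g$ be the coefficient of $\Lambda$ at $\p^{m-1-j}$, and let $b_{-1},b_{-2},\dots$ be the coefficients of $B_{n\beta}$. By \eqref{top}, the equation $\p_{n\beta}\Lambda=[\Lambda,B_{n\beta}]$ gives
\[
\p_{n\beta}\,g=mb_{-j}'+F_j(b_{-1},\dots,b_{1-j}),
\]
where $F_j$ is $K$-linear and independent of $n,\beta$. If an entry of $g$ is $g_2/g_1$, all its first time derivatives have denominator $g_1^2$ and a numerator of bounded degree. So the $b_{-j}'$ span a finite-dimensional space as $n,\beta$ vary, and hence so do the $b_{-j}$.

Now let $\p_*=\sum_\beta\p_{2m/\nu,\beta}$, and put
\[
\nabla B=\big[(\Lambda^2)_+,B\big]_--\p_*B .
\]
Taking negative parts in $\p_*(L^nR_\beta)=[(\Lambda^2)_+,L^nR_\beta]$ gives $\nabla B_{n\beta}=0$. Also $\nabla(fB)=f\nabla B-(\p_*f)B$ for $f\in K$. Hence $\nabla$ preserves $\T$.

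Let $B\in\T$ have order $-j\le-2m$ and top coefficient $b\neq0$. Since $b$ vanishes at infinity, it has a pole over the algebraic closure of $K$. By \eqref{top}, $\nabla B$ has order $-j+2m-1$ and top coefficient $2mb'$. Iterating, we find that
\[
b^{(n)}\in U_1+\dots+U_{2m-1},\qquad n=\Big\lfloor\frac{j-1}{2m-1}\Big\rfloor .
\]
The function $b^{(n)}$ has a pole of order greater than $n$, while orders of poles are bounded on a finite-dimensional space. So $j$ is bounded by some $j_0$, and $\T$ embeds in $U_1\oplus\dots\oplus U_{j_0}$.
\end{proof}

For $\LL$ of finite type, let $\E$ be the left $\D$-module generated by all $h(\LL)$, $h\in\C[z]^d$. Then
\[
\E c(L)\subset\D\subset\E,\qquad \E=\D\oplus\E_-,\quad\text{where }\ \E_-=\E\cap\P_- .
\]
The space $\E_-$ is finite-dimensional over $\C(u)$, because $\E_-c(L)$ consists of differential operators of bounded order.

\begin{theorem}\label{finite}
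A Lax operator $\LL$ is the initial value of a rational solution if and only if it has finite type. In that case $\LL(t)=S\LL S^{-1}$ with $S\in1+K(u)\E_-$.
\end{theorem}

\begin{proof}
Suppose that the solution is rational. Expand the coefficients of each $B_{n\beta}$ at $x=\infty$. This gives an infinite matrix over $\C[[t]]$, with rows indexed by $(n,\beta)$. By Lemma~\ref{span} all its minors of a certain size vanish, and this remains true at $t=0$. So the subalgebra
\[
A=\{h\in\C[z]^d\mid h(\LL)\in\D\}
\]
has finite codimension in $\C[z]^d$. The annihilator of the finite-dimensional $A$-module $\C[z]^d/A$ also has finite codimension. It therefore contains a non-zero element $(c,\dots,c)$, and $\LL$ has finite type.

Conversely, let $\LL$ have finite type, and put $\xi=\sum t_{n\beta}L^nR_\beta$. Choose a basis $h_1,h_2,\dots$ of the finite-dimensional space $\C[z]^d/c\,\C[z]^d$. There are series $f_j\in\C[[t]]$ such that
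\[
(Be^{\xi})_-=\sum_jf_j(t)\,\big(Bh_j(\LL)\big)_-\qquad\text{for all }B\in\E .
\]
On $\E_-$ this map is given by a square matrix over $\C(u)\otimes\C[[t]]$, equal to the identity at $t=0$. So there is a unique $S\in1+\E_-[[t]]$ with $(Se^\xi)_-=0$. By Cramer's rule, $S\in1+K(u)\E_-$.

The series $P=Se^\xi\in\D[[t]]$ has constant term $1$, so it is invertible in $\D[[t]]$. Taking negative parts in
\[
(\p_{n\beta}P)P^{-1}=(\p_{n\beta}S)S^{-1}+SL^nR_\beta S^{-1}
\]
shows that $S\LL S^{-1}$ solves \eqref{kp}. This solution is rational and has initial value $\LL$.
\end{proof}

\subsection{The spectral equations}
Let $\LL$ be a Lax operator. Fix $\beta$, write $\ell=\ell_\beta$, and put
\[
\pi_\beta=I_\beta\epsilon_\ell,\qquad \psi_j=\pi_\beta x^jy^jR_\beta,\qquad \kappa_j=j+mk_{\ell+j}.
\]
From $xy=\vt-\sum mk_i\epsilon_i$ we get $\psi_{j+1}=(\vt-\kappa_j)\psi_j$. We regard $\pi_\beta\P R_\beta$ as a vector space over $\C(u)((z^{-1}))$, where $f(u)z^n$ acts by $\phi\mapsto f\phi L^n$. Left multiplication by $\vt$ commutes with $z$.

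\begin{lemma}\label{basis}
The elements $\psi_0,\dots,\psi_{m-1}$ form a basis of $\pi_\beta\P R_\beta$. If $\LL$ and $\phi\in\pi_\beta\P R_\beta$ are regular at $x_0$, then the coordinates of $\phi$ are series in $z^{-1}$ whose coefficients have no pole at $u=x_0^m$.
\end{lemma}

\begin{proof}
The symbol of an element of order $n$ has the form $\pi_\beta f(x)\p^n$. In case (F), $f$ is an arbitrary element of $\bigoplus_{j=0}^{m-1}\C(u)x^j$, and $\pi_\beta x^j\p^n$ is the symbol of $z^{n-j}\psi_j$. In case (S), $f\in\C(u)x^j$ with $0\le j<m$ and $j\equiv n$ modulo $m$, and $\pi_\beta x^j\p^n$ is the symbol of $z^{(n-j)/m}\psi_j$. If $f$ has no poles on $\Gamma x_0$, its components in $\C(u)$ have no pole at $x_0^m$. Both claims follow by subtracting symbols one order at a time.
\end{proof}

Write $\pi_\beta y^mR_\beta=\sum_{j<m}a_j\psi_j$. Since $\psi_m=u\pi_\beta y^mR_\beta$, the element $\psi=\psi_0$ satisfies
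\begin{equation}\label{spec}
\prod_{i=0}^{m-1}(\vt-\kappa_i)\,\psi=u\sum_{j=0}^{m-1}a_j(u,z)\prod_{i=0}^{j-1}(\vt-\kappa_i)\,\psi .
\end{equation}
We call this the $\beta$-th \emph{spectral equation} of $\LL$. It is the unique monic equation of order $m$ satisfied by $\pi_\beta R_\beta$, so it does not depend on $k$. For the vacuum it is the generalised Bessel equation
\begin{equation}\label{bessel}
\prod_{i=0}^{m-1}(\vt-\kappa_i)\,\psi=z^{m/\nu}u\,\psi .
\end{equation}

Now let $\LL$ have finite type. Put $\Bbbk=\C(z)$ and $\R=\C(u)\otimes_\C\Bbbk$. Thus $\R$ consists of the elements of $\Bbbk(u)$ whose finite poles in $u$ are complex numbers. Let
\[
\V=\{Dr(L)^{-1}\mid D\in\D,\ 0\ne r\in\C[z]\},\qquad \V_\beta=\pi_\beta\V R_\beta,\qquad \M_\beta=\Bbbk(u)\V_\beta .
\]
By the finite type condition, $\V$ is the left $\D$-module generated by all $h(\LL)$, $h\in\Bbbk^d$.

\begin{lemma}\label{free}
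The $\R$-module $\V_\beta$ is free of rank $m$. The $a_j$ are rational functions of $u,z$, and $\M_\beta$ is the differential module over $\Bbbk(u)$ defined by \eqref{spec}.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{basis}, an element of $\pi_\beta\E R_\beta$ can be reduced to order $<m$ by subtracting an element of $\bigoplus_{j<m}\C(u)[z]\psi_j$. The elements of $\E$ of order $<m$ form a finite-dimensional space over $\C(u)$. So $\pi_\beta\E R_\beta$ is a finitely generated torsion-free module of rank $m$ over $\C(u)[z]$, and hence is free. Inverting the non-zero polynomials in $z$ gives $\V_\beta$. Thus $\M_\beta$ has basis $\psi_0,\dots,\psi_{m-1}$, and it contains $\psi_m$.
\end{proof}

\begin{lemma}\label{conj}
Let $\LL$ and $\LL'=M\LL M^{-1}$ be Lax operators, with $\LL$ of finite type. Suppose that $Mr(L)$ and $r(L)M^{-1}$ lie in $\D$ for some polynomial $r\ne0$. Then $\LL'$ has finite type, and $\M'_\beta\simeq\M_\beta$ for all $\beta$.
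\end{lemma}

\begin{proof}
For $h\in\C[z]^d$ we have $(r^2ch)(\LL')=Mr(L)\cdot c(L)h(\LL)\cdot r(L)M^{-1}\in\D$. The module $\V'M$ is contained in $\V$ and contains $r(L)$, so it equals $\V$. Right multiplication by $M$ gives the isomorphisms.
\end{proof}

\section{Link to the Bessel equation}\label{s5}

\subsection{Local conditions}
Let $\LL$ have finite type, and let $u_0=x_0^m$ with $x_0\in\C$. A \emph{lattice at} $u_0$ is the span of a basis of $\M_\beta$ over the local ring of $\Bbbk[u]$ at $u_0$. We say that $\LL$, or the solution it generates, satisfies the \emph{Bessel condition at} $x_0$ if the following holds for each $\beta$:
\begin{itemize}
\item[--] if $x_0\ne0$, there is a $\vt$-stable lattice at $u_0$;
\item[--] if $x_0=0$, there is a $\vt$-stable lattice $N$ at $0$ such that the eigenvalues of $\vt$ on $N/uN$ are congruent to $\kappa_0,\dots,\kappa_{m-1}$ modulo $m\Z$.
\end{itemize}
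In classical terms, the first condition says that \eqref{spec} has at most an apparent singularity at $u_0$. The second says that the origin is a regular singular point with the same monodromy eigenvalues as for \eqref{bessel}. The vacuum satisfies the condition at every point.

\begin{prop}\label{auto}
A rational solution satisfies the Bessel condition at every $x_0\in\C$ that is not a fixed pole.
\end{prop}

\begin{proof}
Write $\LL(t)=S\LL S^{-1}$ as in Theorem~\ref{finite}. Apply Lemma~\ref{basis} to $\LL(t)$ over $K$, obtaining $\psi_j(t)$ and $a_j(t)$. The elements $\psi_j(t)S=\pi_\beta x^jy^jSR_\beta$ lie in $K(u)\V_\beta$. Those with $j<m$ are independent, so they form a basis of $K(u,z)\otimes\M_\beta$. In this basis $\vt$ acts according to \eqref{spec}, with coefficients $a_j(t)$. In particular $a_j(t)\in K(u,z)$.

By Lemma~\ref{basis}, the Laurent coefficients of $a_j(t)$ at $z=\infty$ have no pole at $u_0$. It follows that $u-u_0$ does not divide the denominator of $a_j(t)$. Indeed, if $(u-u_0)g_1a_j(t)=g_2$ with $g_1,g_2\in K[u,z]$, then setting $u=u_0$ shows that $u-u_0$ divides $g_2$. So the matrix of $\vt$ in our basis has no pole along $u=u_0$. If $u_0=0$, its value there is triangular with diagonal $\kappa_0,\dots,\kappa_{m-1}$.

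The change of basis and the new matrix of $\vt$ are defined over a finitely generated $\C$-subalgebra of $K$. Evaluating at a general complex point of this algebra gives the required lattice in $\M_\beta$.
\end{proof}

\subsection{Rigidity}
We mark the objects attached to the vacuum with a superscript $0$.

\begin{prop}\label{rigid}
If $\LL$ has finite type and satisfies the Bessel condition at every point of $\C$, then there is an $\R$-linear isomorphism $\V_\beta\to\V_\beta^0$ commuting with $\vt$.
\end{prop}

\begin{proof}
Choose an $\R$-basis of $\V_\beta$. The matrix of $\vt$ has its poles in a finite set $\Sigma\subset\C$, to which we add $0$. At each point of $\Sigma$ take a lattice given by the Bessel condition. Let $N\subset\M_\beta$ consist of the vectors that lie in these lattices and whose coordinates have no other finite poles in $u$. Then $N$ is a finitely generated $\vt$-stable $\Bbbk[u]$-module, and $N\subset\V_\beta=\R N$.

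We now use the degree at infinity, which is finite on $\V\setminus\{0\}$. For $0\ne g\in\Bbbk$ the leading term of $g(L)$ is $g(p^\nu)$. So on $\V_\beta$, multiplication by $g$ preserves the degree, $\vt$ raises it by $1$, and $u$ raises it by $m$. Moreover, $\vt^m\phi$ and $z^{m/\nu}u\phi$ have the same leading term. Since $\deg\psi_j=j$, clearing denominators gives
\[
\deg\sum_{j<m}f_j\psi_j=\max_j\,(m\deg_uf_j+j)
\]
for every element of $\V_\beta$, where $f_j\in\Bbbk(u)$. It follows that two elements of equal degree are proportional over $\Bbbk$ modulo elements of lower degree. It also follows that the degree is bounded below on $N\setminus\{0\}$.

Let $\phi\in N\setminus\{0\}$ have the least degree. By induction on the degree, the elements $\vt^n\phi$, $n\ge0$, form a $\Bbbk$-basis of $N$. Therefore
\begin{equation}\label{b}
z^{m/\nu}u\,\phi=b(\vt)\phi
\end{equation}
for a monic polynomial $b$ of degree $m$ over $\Bbbk$. The elements $\phi,\dots,\vt^{m-1}\phi$ form an $\R$-basis of $\V_\beta$, in which the action of $\vt$ is determined by $b$. Since $uN=\Bbbk[\vt]b(\vt)\phi$, the roots of $b$ are the eigenvalues of $\vt$ on $N/uN$. So they are congruent to $\kappa_0,\dots,\kappa_{m-1}$ modulo $m\Z$.

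Write $b(\vt)=(\vt-a)b_1(\vt)$ and put $\phi_1=(\vt-a)\phi$. The module $\Bbbk[\vt]\phi_1$ lies between $uN$ and $N$, so it may be used in place of $N$. By \eqref{b},
\[
z^{m/\nu}u\,\phi_1=(\vt-a-m)\,b_1(\vt)\,\phi_1 .
\]
Thus any root of $b$ can be increased by $m$. The same applies to $\V^0_\beta$. After finitely many such steps the two polynomials coincide, which gives the isomorphism.
\end{proof}

\subsection{The image of the quiver varieties}
We can now prove the main result. It holds in both cases (F) and (S), for all $m$, $d$ and $k$.

\begin{theorem}\label{main}
The map $(X,Y,v,w)\mapsto M\LL^0M^{-1}$ gives a bijection between $\bigsqcup_\alpha\CM_{\alpha,\lambda}$ and the set of rational solutions that satisfy the Bessel condition at each of their fixed poles. It takes the flows \eqref{flow} to the flows \eqref{kp}. The fixed poles are the $x_0\in\C$ for which $\det(X(t)-x_0)$ vanishes identically.

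In particular, every rational solution without fixed poles comes from a unique point of $\bigsqcup_{n\ge0}\CM_{n\delta,\lambda}$, where $\delta=(1,\dots,1)$.
\end{theorem}

\begin{proof}
The statement about the flows is Theorem~\ref{cs}. By Proposition~\ref{real} and Lemma~\ref{conj}, the operator $M\LL^0M^{-1}$ has finite type and $\M_\beta\simeq\M^0_\beta$. So it generates a rational solution, which satisfies the Bessel condition everywhere.

Suppose that two data, with dressing operators $M_1$ and $M_2$, give the same Lax operator. Then $M_1-M_2$ has negative degree and satisfies the equation of Lemma~\ref{dress}, so it is zero. By Proposition~\ref{real} the data are isomorphic.

Now take a rational solution satisfying the Bessel condition at its fixed poles, and let $\LL$ be its initial value. By Theorem~\ref{finite} and Propositions~\ref{auto} and~\ref{rigid}, we have $\V_\beta\simeq\V^0_\beta$ for all $\beta$. Since $x$ is invertible and permutes the $\epsilon_i$ cyclically, $\D\pi_\beta\D=\D$. Also $\pi_\beta\D\pi_\beta=\C(u)[\vt]\pi_\beta$. By Morita equivalence,
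\[
\V=\bigoplus_\beta\V R_\beta\simeq\bigoplus_\beta\D\pi_\beta\otimes_{\C(u)[\vt]}\V_\beta .
\]
We obtain an isomorphism of left $\D$-modules $\Phi\colon\V\to\V^0$ such that $\Phi(Bh(\LL))=\Phi(B)h(\LL^0)$ for all $h\in\Bbbk^d$.

Put $M=\Phi(1)$. If $h\in c\,\C[z]^d$, then $h(\LL)\in\D$, and so
\begin{equation}\label{inter}
h(\LL)M=Mh(\LL^0).
\end{equation}
Taking quotients extends \eqref{inter} to all $h\in\Bbbk^d$. Hence $\Phi$ is right multiplication by $M$. Likewise $\Phi^{-1}$ is right multiplication by $\Phi^{-1}(1)$. Thus $M$ is invertible, with $M\in\V^0$ and $M^{-1}\in\V$.

By Lemma~\ref{dress}(2), each $ME_\beta$ has degree $0$. The leading term of $M$ is rational in $p$, and by \eqref{inter} it commutes with $p^\nu$ and with the $E_\beta$. So it equals $\sum g_\beta(p^\nu)E_\beta$ with $0\ne g_\beta\in\Bbbk$. Replace $M$ by $Mg(\LL^0)^{-1}$. This preserves the properties just established and makes $\deg(M-1)<0$. By Lemma~\ref{dress}(1), the top coefficient of $M$ equals its value at infinity. Hence $M\in1+\P_-$.

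Choose a polynomial $r\neq0$ such that $Mr(\eta)\in\D$ and $M^{-1}r(L)\in\D$. The second operator equals $r(\eta)M^{-1}$. By Proposition~\ref{real}, $M$ is the dressing operator of a finite-dimensional simple datum. This proves surjectivity.

For finite-dimensional data, simplicity means that certain matrices have full rank. So the datum $(X(t),Y,v(t),w(t))$ is simple over $K$. The description of the fixed poles follows from Lemma~\ref{dress}(3) and Proposition~\ref{real}, applied over $K$. Finally, if $0$ is not a fixed pole, then $X(t)$ is invertible, and all the $V_i$ have the same dimension.
\end{proof}

The Bessel condition depends on $k$ only through the monodromy eigenvalues at the origin, and these do not depend on the choice of lattice. This gives the following.

\begin{cor}
If two values of $k$ give the same multiset $\{\omega_0,\dots,\omega_{m-1}\}$, they give the same set of quiver solutions. Otherwise the two sets are disjoint. \qed
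\end{cor}

Compare \cite{Si}, where the Hamiltonian systems for different parameters are related by reflection functors.

\section{Solutions without fixed poles}\label{s6}

In this section $d=1$. We show that for regular $k$ no point of $\CM_{n\delta,\lambda}$ gives a fixed pole. After relabelling the $\epsilon_i$ cyclically, we may assume that $\ell_1=0$.

\subsection{The origin}

\begin{lemma}\label{origin}
For any $k$ and any point of $\CM_{n\delta,\lambda}$, the function $\det X(t)$ is not identically zero.
\end{lemma}

\begin{proof}
Suppose otherwise, and work over $K$. For some $i$ there are a non-zero vector $\zeta\in V_i$ and a non-zero covector $\chi\in V_{i+1}^*$ with $X\zeta=0$ and $\chi X=0$. Differentiate $X\zeta=0$ along \eqref{flow} and apply $\chi$. This gives
\[
\sum_{a+b=j-1}(\chi Y^av_{i+1+a})(w_{i-b}Y^b\zeta)=0
\]
for all $j\ge1$ divisible by $\nu$. In case (S) it holds for the other $j$ too, because only $v_0$ and $w_0$ are non-zero. So the product of the power series $\sum_a(\chi Y^av_{i+1+a})z^a$ and $\sum_b(w_{i-b}Y^b\zeta)z^b$ is zero, and one of them vanishes.

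If it is the first, then $\chi$ kills all $X^aY^bv_j$. If it is the second, then all $w_jY^bX^a$ kill $\zeta$. Either conclusion contradicts Lemma~\ref{order}.
\end{proof}

\subsection{The other points}
Let $x_0\neq0$ and $u_0=x_0^m$. The ring $\D$ acts on functions $f$ defined near $\Gamma x_0$ and satisfying $Ef=f$. Such a function is $\sum_{j<m}x^jf_j(u)$ in case (F), and a function of $u$ in case (S). In this way $\D$ becomes a ring of matrix differential operators in $u$, of size $m/\nu$. If
\begin{equation}\label{monic}
P=\eta^\rho+(\text{lower order})\in\D,
\end{equation}
then $Pf=0$ is a linear system of rank $m\rho$. When $P$ is a polynomial in $\eta$, this system has no singular points in $\C^\times$.

\begin{lemma}\label{mono}
{\rm(1)} If the operator \eqref{monic} is regular at $0$, then the monodromy of $Pf=0$ around $u=0$ has eigenvalues $\omega_0,\dots,\omega_{m-1}$, each repeated $\rho$ times.

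{\rm(2)} For $a\in\C^\times$ the system $(\eta-a)f=0$ is irreducible over $\C(u)$.
\end{lemma}

\begin{proof}
(1) Consider the $m\rho$ functions $f_{jn}=\epsilon_0x^jy^nf$ of $u$, where $0\le j<m$, $0\le n<\nu\rho$ and $n\equiv j$ modulo $\nu$. They determine $f$, and
\[
\vt f_{jn}=\kappa_jf_{jn}+\epsilon_0x^{j+1}y^{n+1}f .
\]
Using $Pf=0$ when $n+1=\nu\rho$, we write the last term as a combination of the $f_{j'n'}$. Its coefficients are regular at $u=0$ and vanish there unless $j'>j$. Since $\vt=mu\,d/du$, we get a first-order system with a simple pole at $0$. Its residue is triangular, with each $\kappa_j/m$ occurring $\rho$ times on the diagonal.

(2) The map $f\mapsto\epsilon_0f$ identifies the system with \eqref{bessel} at $z=a$. Give $\vt$ weight $1$ and $u$ weight $m$. A factorisation of \eqref{bessel} would give a factorisation of its top-weight part $\vt^m-a^{m/\nu}u$ in commuting variables. This polynomial in $\vt$ is irreducible over $\C(u)$.
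\end{proof}

\begin{theorem}\label{wilson}
Let $d=1$ and let $k$ be regular. For both the full and the spherical hierarchy, the map of Theorem~\ref{main} restricts to a bijection between $\bigsqcup_{n\ge0}\CM_{n\delta,\lambda}$ and the set of all rational solutions without fixed poles.
\end{theorem}

\begin{proof}
Take a point of $\CM_{n\delta,\lambda}$ and $x_0\ne0$. By Theorem~\ref{main} and Lemma~\ref{origin}, it suffices to find complex times, almost all zero, at which $M(t)$ is regular at $x_0$. By Lemma~\ref{origin} we may first move along the flows so that $X(0)$ is invertible.

Choose a monic polynomial $r$ in $z^{m/\nu}$ with $r(Y^\nu)=0$, and let $\rho=\deg r$. Then $P(t)=M(t)r(\eta)$ has the form \eqref{monic}, and it is a right factor of $r(\eta)^2$ in $\D$. Let $Z$ be the space of solutions of $r(\eta)^2f=0$ near $u_0$. It contains $U(t)=\ker P(t)$, a subspace of dimension $m\rho$.

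Theorem~\ref{cs} gives $\p_{t_j}P=(L^j)_+P-P\eta^j$. So for $f\in U(0)$ the function $F=P(t)\exp(\sum t_j\eta^j)f$ satisfies $\p_{t_j}F=(L^j)_+F$ and vanishes at $t=0$. All its Taylor coefficients in $t$ vanish, and hence
\[
U(t)=\exp\Big(\sum_jt_j\eta^j\Big)U(0).
\]
Thus the $U(t)$ form an orbit of the connected commutative group $(\C[z]/(r^2))^\times$ in a Grassmannian of subspaces of $Z$. By Borel's fixed point theorem, the closure of this orbit contains a fixed point $U_\infty$. This subspace is stable under $\eta$.

Let $G$ be the differential Galois group of $r(\eta)^2f=0$ over $\C(u)$. It acts on $Z$, commutes with $\eta$ and contains the monodromy around $0$. The solution space of an irreducible subsystem is an irreducible $G$-module \cite[Chapters 1, 2, 5]{PS}. Every $U(t)$ is $G$-stable, and therefore so is $U_\infty$.

Let $Z_i\subset Z$ be the generalised eigenspace of the monodromy for $\omega_i$. Since $X(0)$ is invertible, $P(0)$ is regular at $0$. The $\omega_i$ are distinct, so Lemma~\ref{mono}(1) gives $\dim(U(0)\cap Z_i)=\rho$ for all $i$. This is a closed condition preserved by the group, so it holds for $U_\infty$ as well.

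Decompose $U_\infty=\bigoplus_aU^a$ into generalised eigenspaces of $\eta$. Let $a\ne0$, and let $n_a$ be minimal with $(\eta-a)^{n_a}U^a=0$. For $1\le j\le n_a$, the operator $(\eta-a)^{j-1}$ maps $U^a\cap\ker(\eta-a)^j$ onto a non-zero $G$-submodule of $\ker(\eta-a)$. By Lemma~\ref{mono}(2) this submodule is all of $\ker(\eta-a)$. So $\dim U^a=mn_a$ and $U^a=\ker(\eta-a)^{n_a}$.

By Lemma~\ref{mono}(1), each of these spaces meets all the $Z_i$ in the same dimension. Hence $n_0=\dim(U^0\cap Z_i)$ does not depend on $i$ either. As $\eta$ is nilpotent on $U^0\cap Z_i$, we get $U^0\subset\ker\eta^{n_0}$, with equality by dimension. We conclude that $U_\infty=\ker g(\eta)$ for a monic polynomial $g$ of degree $\rho$.

The system $g(\eta)f=0$ is non-singular at $u_0$. So taking the derivatives of order $<\nu\rho$ at $u_0$ maps $U_\infty$ isomorphically onto $\C^{m\rho}$. This is an open condition on the subspace, and therefore it holds for some $U(t)$. By Cramer's rule the coefficients of $P(t)$ then have no pole at $u_0$. Thus $M(t)=P(t)r(\eta)^{-1}$ is regular at $x_0$.
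\end{proof}

Together with \cite[Section~5]{CS}, this shows that for regular $k$ the poles of \emph{every} rational solution without fixed poles move by the Calogero--Moser flows of $\Z_m\wr S_n$ in case (S), and by their spin version in case (F).

\begin{remark}
For $m=1$ the first flow is $\p_{t_1}L=\p_xL$. At a constant point $\p_x$ raises the order of a pole and $\p_{t_1}$ does not. So there are no fixed poles, and Theorem~\ref{wilson} describes all rational solutions.
\end{remark}

\begin{remark}
For $m\ge2$ neither hypothesis of Theorem~\ref{wilson} can be removed. In case (S), take $\lambda=(-m,0,\dots,0)$, $\alpha=\delta$, $Y=0$, $v_0w_0=m$ and any invertible $X$. Then $X$ is constant under \eqref{flow}. In case (F) with $d=2$ and $k$ regular, take $\alpha=\delta$, $X=Y=0$ and $v_iw_i=-\lambda_i$. Let $v_0,w_0$ involve only the first coordinate of $\C^2$, and the other $v_i,w_i$ only the second. Then $X(t)$ vanishes on $V_0$ for all $t$.
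\end{remark}

\section{Further solutions and questions}

\subsection{}
One might hope that every rational solution is a quiver solution for some $k$. This is false for each $m\ge2$. We take $d=1$ and $\ell_1=0$; direct sums with the vacuum give examples for all $d$.

Given $h_0,\dots,h_{m-1}\in x^{-1}\C(u)$, vanishing at infinity and with sum zero, put
\[
L_0=\p+\sum_ih_i\epsilon_i,\qquad B=(\p+h_{m-1})\cdots(\p+h_0).
\]
Then $L_0^m\epsilon_0=B\epsilon_0$. The operators $L_0$ in case (F) and $B\epsilon_0$ in case (S) are stationary rational solutions, with spectral equation $B\psi=z^{m/\nu}\psi$.

For instance, take
\[
L_0=y+\frac{mx^{m-1}}{2(x^m-1)}(\epsilon_0-\epsilon_1).
\]
This operator is regular at $0$, but its spectral equation has the exponent $-\frac12$ at $u=1$. So the Bessel condition at non-zero fixed poles is needed. The next example shows that the condition at the origin is needed too, and that the exceptions are not all stationary. It is a binary Darboux transformation in the sense of \cite{MS}.

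\begin{example}
Let $F=x^{m+1}$ and
\[
B=F^{-\frac{m+1}2}\big((F\p)^m-1\big)F^{-\frac{m-1}2} .
\]
This operator has the above form, with $h_i=(i-\frac{m-1}2)F'/F-\mu^i/F$. It differs from an operator of Euler type by the term $-x^{-m(m+1)}$. By Fuchs' criterion, $B-z^{m/\nu}$ has an irregular singularity at $0$. Put
\[
\phi_\pm=F^{\frac{m-1}2}e^{\pm\int dx/F},\qquad \sigma=\frac{x^{m^2}}{m^2}+mt,\qquad S=1-\sigma^{-1}\phi_+\p^{-1}\phi_- .
\]
We have $\sigma'=\phi_+\phi_-$, so $S=1-(\sigma'/\sigma)(\p+\phi_-'/\phi_-)^{-1}$. Thus $S$ is $\Gamma$-invariant, has rational coefficients, and $\deg(S-1)<0$. The identity $\p^{-1}\sigma'\p^{-1}=\sigma\p^{-1}-\p^{-1}\sigma$ gives
\[
S^{-1}=1+\phi_+\p^{-1}\phi_-\sigma^{-1},\qquad (\p_tS)S^{-1}=m\,\sigma^{-1}\phi_+\p^{-1}\phi_-\sigma^{-1}.
\]

The operator $\phi_-B\phi_+=F^{-1}\big((F\p+1)^m-1\big)$ is divisible by $\p$ on either side, and $(\p^{-1}\phi_-B\phi_+\p^{-1})_-=m\p^{-1}$. It follows that $SB$ and $BS^{-1}$ are differential operators, and that
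\[
(SBS^{-1})_-=-(\p_tS)S^{-1}.
\]
So $L=SBS^{-1}\epsilon_0$ solves the first equation of the spherical hierarchy. The higher flows act trivially, because $L^n\in\D$ for $n\ge2$. The coefficient of $SBS^{-1}-B$ at $\p^{m-2}$ is $m(\log\sigma)''$, so there are $m^2$ moving poles, at $x^{m^2}=-m^3t$. The only fixed pole is the origin. By Lemma~\ref{conj} the spectral equation is irregular there, so this is not a quiver solution for any $k$.

For the full hierarchy, conjugate $L_0$ by $1+(S-1)\epsilon_0$. By Lemma~\ref{conj} and Theorem~\ref{finite}, the result generates a rational solution with an equivalent spectral equation. Along the flow $t=t_m$ it has the same moving poles.
\end{example}

\subsection{}
Theorem~\ref{finite} characterises all rational solutions, and its proof integrates them. We have not constructed moduli spaces for those that violate the Bessel condition. It would be interesting to know whether the solutions with a given spectral equation always form a union of symplectic varieties, and which particle systems govern their poles.

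\end{document}
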